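\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{as}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newtheorem*{exrules}{Examples of rules}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WTA}{\phi^{\rm WTA}}

\begin{document}

\title{A Short Proof of the Winner-Take-All Dilemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kikuchi and Koriyama showed that groups which are free to split their voting weights between two alternatives face a Prisoner's Dilemma: winner-take-all is a dominant strategy, yet its use by all groups is Pareto dominated. We give a short direct proof. Choose the welfare weights at which winner-take-all loses least. The first-order condition of this minimization says that proportional voting with those weights makes every group strictly better off. The proof needs no separation theorem, no characterization of the Pareto set and no conditional distributions.
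\end{abstract}

\section{Introduction}

A state in the US Electoral College, or a party in a legislature, controls a block of votes and can decide how to cast it. It may give the whole block to the side favored by most of its members, or it may divide the block according to the size of that majority. The first practice maximizes the group's influence, but it discards information about how much the group has at stake.

\citet[Theorem 1]{KKa} proved that this conflict is a Prisoner's Dilemma.\footnote{Theorem numbers and descriptions of proofs refer to the June 2022 arXiv version of their paper.} The \textit{winner-take-all rule} is a dominant strategy, and the resulting profile is Pareto dominated whenever each group holds less than half of the votes. The second assertion is the harder one. Preferences may be biased and correlated across groups, and their Example 1 shows that the obvious reforms, namely the proportional rule and the popular vote, can both hurt a small group.

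The contribution of this paper is a simpler proof, which names a reform that works. For each vector of welfare weights, consider the expected weighted welfare that winner-take-all loses relative to the best decision. This loss is always positive, because a group with much at stake is sometimes opposed by all the others when they are nearly indifferent. The partial derivative of the loss in the $i$th weight is exactly what group $i$ gains if society moves to proportional voting with those weights. At the point of the simplex where the loss is smallest, each partial derivative is at least the loss itself. Hence every group gains.

The argument gives a little more than the original statement. The improvement is strict for all groups, a group may hold exactly half of the votes, and the reform maximizes the smallest gain. The characterization of the Pareto set, on which the original proof rests, becomes a by-product.

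\subsection{Literature Review}

The closest work is \citet{KKa}, from which we take the model and the theorem. Their proof enlarges the set of profiles to the convex set of randomized social choice functions, and describes its Pareto frontier by a supporting hyperplane \citep[Proposition 16.E.2]{MWG}. \citet{KKb} apply the same method to any number of alternatives, and their Corollary 1 already gives the dominance part when a group has exactly half of the weight. We know of no other proof of the dilemma in this generality. The incentive to use winner-take-all had been studied earlier in more specific models, for example by \citet{BB} and \citet{Hummel}.

Our ingredients are classical. That a weighted vote maximizes a weighted sum of payoffs is the first step in the proof of Lemma 1 of \citet{KKa}. Versions of this observation appear in \citet{Chow}, \citet{BJ} and \citet{AK}. Minimizing over welfare weights is the dual side of a max--min problem, like the choice of a least favorable prior in \citet{Wald}, and our derivative formula is an instance of the envelope theorem. What we add is the use of this device to bypass the Pareto set. None of these results is assumed below.

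\section{The Model}

\subsection{Weighted Voting}

Groups $i=1,\dots,n$, with voting weights $w_i>0$, choose between the alternatives $+1$ and $-1$. The vote margin in favor of $+1$ within group $i$ is $\theta_i\in[-1,1]$. A \textit{rule} for the group is a Borel function $\phi_i:[-1,1]\to[-1,1]$, under which it casts net weight $w_i\phi_i(\theta_i)$ for $+1$. Given a \textit{profile} $\phi=(\phi_i)_{i=1}^n$, the alternative with more weight wins, and a fair coin settles ties. With the convention $\sgn0=0$, the expected decision at $\theta$ is
\[
d_\phi(\theta)=\sgn\sum_{j}w_j\phi_j(\theta_j).
\]

\begin{exrules}
The \textit{winner-take-all rule} is $\WTA_i(\theta_i)=\sgn\theta_i$. For $\lambda$ in the simplex $\Delta=\{\lambda\in\mathbb{R}^n_+:\sum_j\lambda_j=1\}$, define the \textit{generalized proportional profile} $\phi^\lambda$ by
\[
\phi_i^\lambda(\theta_i)=\frac{\min_jw_j}{w_i}\,\lambda_i\theta_i .
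\]
These rules take values in $[-1,1]$, and $d_{\phi^\lambda}(\theta)=\sgn(\lambda\cdot\theta)$.
\end{exrules}

\subsection{The Game}

In the game $\Gamma$, the groups simultaneously choose rules before the random margins $\Theta=(\Theta_i)_{i=1}^n$ are drawn. Group $i$ receives
\[
\pi_i(\phi)=\E[\Theta_i\,d_\phi(\Theta)].
\]

\begin{as}\label{as:dist}
The vector $\Theta$ has a density on $[-1,1]^n$, and it falls in each nonempty open subset of $(-1,1)^n$ with positive probability.
\end{as}

Two rules for group $i$ are \textit{equivalent} if they agree at $\Theta_i$ almost surely (see Remark \ref{rem:null}). A rule is \textit{weakly dominant} if, compared with any non-equivalent rule, it pays at least as much against every $\phi_{-i}$ and strictly more against some $\phi_{-i}$. A profile is \textit{Pareto dominated} if another profile pays every group at least as much and some group more. Otherwise it is \textit{Pareto efficient}.

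\section{The Dilemma}

\subsection{The Main Result}

Kikuchi and Koriyama impose the following condition with strict inequality.

\begin{as}\label{as:weights}
No group outweighs all the others together: $w_i\le\sum_{j\ne i}w_j$ for every $i$.
\end{as}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:dist} and \ref{as:weights} hold. Then in game $\Gamma$:
\begin{itemize}
\item[(i)] $\WTA_i$ is weakly dominant for every group $i$;
\item[(ii)] $\WTA$ is Pareto dominated. In fact, there is $\lambda\in\Delta$ such that $\pi_i(\phi^\lambda)>\pi_i(\WTA)$ for every $i$.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Part (i).} Write $S=\sum_{j\ne i}w_j\phi_j(\Theta_j)$. By replacing a rule $\psi$ with $\WTA_i$, group $i$ gains the expectation of
\[
G=\Theta_i\bigl[\sgn(w_i\sgn\Theta_i+S)-\sgn(w_i\psi(\Theta_i)+S)\bigr].
\]
Since $\sgn$ is nondecreasing and $|\psi|\le1$, we always have $G\ge0$.

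If $\psi$ is not equivalent to $\WTA_i$, then for some $s\in\{-1,+1\}$ the event $\{\sgn\Theta_i=s\ne\psi(\Theta_i)\}$ has positive probability. Let all other groups use the constant rule $-sw_i/\sum_{j\ne i}w_j$, which Assumption \ref{as:weights} permits. Then $S=-sw_i$, and on that event $G=|\Theta_i|>0$.

\medskip
\textit{Part (ii).} Put $D=d_{\WTA}(\Theta)$, and define the \textit{loss} at $\mu\in\mathbb{R}^n_+$ by
\begin{equation}\label{eq:loss}
L(\mu)=\E\bigl[\,|\mu\cdot\Theta|-(\mu\cdot\Theta)D\,\bigr].
\end{equation}
The integrand is nonnegative, and $L$ is continuous and homogeneous of degree one. Let $\lambda$ minimize $L$ on $\Delta$.

First, $L(\lambda)>0$. Choose $k$ with $\lambda_k>0$. The conditions $\lambda\cdot\theta>0$ and $\theta_j<0$ for all $j\ne k$ define an open subset of $(-1,1)^n$. It is nonempty: take $\theta_k=1/2$ and the other coordinates slightly negative. So $\Theta$ lies in it with positive probability. There $D\le0$ by Assumption \ref{as:weights}, and the integrand of $L(\lambda)$ is positive.

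Second, every group $i$ gains at least $L(\lambda)$ under $\phi^\lambda$. Let $e_i$ be the $i$th unit vector and let $t>0$. Since $(\lambda+te_i)/(1+t)\in\Delta$, we have $L(\lambda+te_i)\ge(1+t)L(\lambda)$. Subtracting $L(\lambda)$ and dividing by $t$ gives
\[
\E\left[\frac{|\lambda\cdot\Theta+t\Theta_i|-|\lambda\cdot\Theta|}{t}\right]-\E[\Theta_iD]\ \ge\ L(\lambda).
\]
The quotient lies in $[-1,1]$. As $t\downarrow0$ it tends to $\Theta_i\sgn(\lambda\cdot\Theta)$ whenever $\lambda\cdot\Theta\neq0$, which holds almost surely because $\Theta$ has a density. By bounded convergence,
\begin{equation}\label{eq:gain}
\pi_i(\phi^\lambda)-\E[\Theta_iD]\ \ge\ L(\lambda).
\end{equation}
Since $\E[\Theta_iD]=\pi_i(\WTA)$, the proof is complete.
\end{proof}

It may help to see which steps of the original proof have disappeared. For part (i), that proof examines the support of the other groups' total vote conditional on $\Theta_i$. Constant rules make this unnecessary. For part (ii), it introduces social choice functions, shows that their payoff vectors form a convex set, identifies the efficient ones by a supporting hyperplane, and checks by contradiction that winner-take-all is not among them. This yields a dominating social choice function, which need not come from a profile. To return to the game one must also know that it can be chosen efficient, and that calls for a further existence argument, such as closedness of the payoff set. The proof above never leaves the game. It uses only the existence of a minimum of a continuous function on a simplex, and bounded convergence.

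\begin{rem}\label{rem:null}
\textit{Null sets.} \citet{KKa} define equivalence of rules by Lebesgue measure, whereas \citet{KKb} use almost sure equality, as we do. If full support is read as positivity of the density, or more generally if the density of $\Theta_i$ is positive almost everywhere, the two definitions coincide. In the remaining case the density of $\Theta_i$ vanishes on a Borel set $Z$ of positive Lebesgue measure, for instance a fat Cantor set. Changing $\WTA_i$ on $Z$ then affects no payoff, so the Lebesgue version of (i) is false. Thus Theorem \ref{thm:main}(i) gives the Lebesgue version in every case in which it holds. Part (ii) does not involve equivalence.\qed
\end{rem}

\begin{ex}
Take three groups, each with less than half of the weight, whose margins are independent and uniform on $[-1,1]$. Winner-take-all is then simple majority voting among the groups, and pays each of them $1/4$. On $\Delta$ we have $L(\mu)=\E|\mu\cdot\Theta|-1/4$. This function is convex and symmetric, so it is minimized at $\lambda=(1/3,1/3,1/3)$. Since $\E|\Theta_1+\Theta_2+\Theta_3|=13/16$, we get $L(\lambda)=1/48$, and each payoff rises to $13/48\approx0.271$. The minimization thus recovers the improvement found in Example 1 of \citet{KKa}.\qed
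\end{ex}

\subsection{The Pareto Set}

Nothing in this subsection is needed for Theorem \ref{thm:main}. Its purpose is to show that the same computation also yields Lemma 1 of \citet{KKa}, with null sets understood as in Remark \ref{rem:null}.

We describe a \textit{social choice function} (SCF) by its expected decision, a Borel map $d:[-1,1]^n\to[-1,1]$, and write $\pi_i(d)=\E[\Theta_id(\Theta)]$. Call $d$ a \textit{weighted majority rule} if $d(\Theta)=\sgn(\mu\cdot\Theta)$ almost surely for some $\mu\in\Delta$. Let $L_d$ be the loss (\ref{eq:loss}) with $D=d(\Theta)$.

\begin{prop}\label{prop:pareto}
Let Assumption \ref{as:dist} hold, and let $d$ be an SCF.
\begin{itemize}
\item[(i)] If $\lambda$ minimizes $L_d$ on $\Delta$, then
\[
\max_{d'}\,\min_i\,\bigl(\pi_i(d')-\pi_i(d)\bigr)=L_d(\lambda),
\]
where $d'$ ranges over all SCFs, and $d_{\phi^\lambda}$ attains the maximum.
\item[(ii)] If $d$ is a weighted majority rule, no SCF Pareto dominates it. Otherwise, some generalized proportional profile pays every group strictly more than $d$.
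\end{itemize}
\end{prop}

The proof is in the Appendix. Since the improvement in (ii) is itself a profile, the statement characterizes efficiency among SCFs and among profiles at once.

\begin{rem}
\textit{A group with half of the weight.} If Assumption \ref{as:weights} fails for group $k$, then $d_{\WTA}(\Theta)=\sgn\Theta_k$ almost surely, so $\WTA$ is efficient by Proposition \ref{prop:pareto}(ii). Hence, under Assumption \ref{as:dist}, $\WTA$ is Pareto dominated exactly when no group has \textit{more} than half of the weight. This corrects the boundary case of Proposition 2 in the arXiv version of \citet{KKa}, according to which a group with exactly half would make $\WTA$ efficient. For example, two groups with equal weights and independent uniform margins each receive $1/4$ under $\WTA$ and $1/3$ under $\phi^{(1/2,1/2)}$.\qed
\end{rem}

\section{Concluding Remarks}

The winner-take-all dilemma follows from a pointwise inequality and a first-order condition. The welfare weights most favorable to winner-take-all are weights under which proportional voting benefits every group, and the loss at those weights is the largest gain that can be offered to all groups at once. Since $L$ is convex, finding the reform for a given distribution of preferences is a convex minimization problem in $n$ variables.

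\section*{Appendix}
\renewcommand{\thesubsection}{A\arabic{subsection}}
\setcounter{subsection}{0}

\subsection{Proof of Proposition \ref{prop:pareto}}

Let $\mu\in\Delta$. The integrand of $L_d(\mu)$ is nonnegative, and $\mu\cdot\Theta\ne0$ almost surely. So $L_d(\mu)\ge0$, with equality if and only if $d(\Theta)=\sgn(\mu\cdot\Theta)$ almost surely. Moreover, for any SCF $d'$,
\begin{equation}\label{eq:diff}
\sum_i\mu_i\bigl(\pi_i(d')-\pi_i(d)\bigr)=L_d(\mu)-L_{d'}(\mu).
\end{equation}

(i) The derivation of (\ref{eq:gain}) used no special property of $D$, so $\pi_i(\phi^\lambda)-\pi_i(d)\ge L_d(\lambda)$ for every $i$. Conversely, by (\ref{eq:diff}) the $\lambda$-weighted average of the gains from any $d'$ is at most $L_d(\lambda)$, and hence so is the smallest gain.

(ii) Suppose that $d$ is a weighted majority rule with weights $\mu$, and that $\pi_i(d')\ge\pi_i(d)$ for every $i$. Then $L_d(\mu)=0$, and (\ref{eq:diff}) forces $L_{d'}(\mu)=0$. Thus $d'(\Theta)=d(\Theta)$ almost surely, and no group gains. If $d$ is not a weighted majority rule, then $L_d$ is positive throughout $\Delta$, and (i) applies.\qed

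\end{document}
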